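\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\hau}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\de}{\partial}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\gr}{\mathrm{Gr}_k(\R^n)}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Michael--Simon via a maximal convex function]{Michael--Simon inequality for anisotropic energies close to the area via a maximal convex function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Philippis and Pigati proved the Michael--Simon inequality for $2$-varifolds in $\R^3$ and integrands $F$ which are $C^1$-close to the area. We give a short and elementary proof, which consists in evaluating the first variation on one vector field. This field is built from the largest element of an explicit family of convex functions on a disk.

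The argument applies to every $F$ with $|\nabla_{\Sph^2}F|<F$, convex or not, and gives an explicit constant. It also covers integrands close to the area in any dimension and codimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main results}
The Michael--Simon inequality \cite{MS} controls the mass of a $k$-dimensional surface in $\R^n$ by its total mean curvature. Its classical proof rests on the monotonicity formula. This tool is lost \cite{Allard} when the area is replaced by an anisotropic energy
\[
\mathcal{F}(V):=\int F(S)\,dV(x,S),
\]
where $V$ is a $k$-varifold and $F:\gr\to(0,\infty)$ is of class $C^1$. The inequality itself then becomes the natural source of lower density bounds and compactness theorems, as explained in \cite{DP}.

For $k=2$, $n=3$, and $F$ close to $1$ in $C^1$, it was established by De Philippis and Pigati \cite[Theorem 1.3]{DP}, building on an unpublished manuscript of Almgren. Our purpose is to give a simple proof of their theorem, in the following explicit form. We regard $F$ as an even function of the unit normal $\nu\in\Sph^2$, and we write $|V|$ for the weight of $V$ and $\delta^FV$ for its first variation.

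\begin{theorem}\label{main}
Let $F\in C^1(\Sph^2)$ be even, with
\[
m:=\min_{\Sph^2}\big(F-|\nabla_{\Sph^2}F|\big)>0.
\]
Let $V$ be a $2$-varifold in $\R^3$ whose mass and first variation are finite, and suppose that $|V|$ is concentrated on a Borel set $E$. Then
\begin{equation}\label{ms}
|V|(\R^3)\le\frac{2}{m}\,\hau^2(E)^{1/2}\,|\delta^FV|(\R^3).
\end{equation}
In particular, if $V$ is rectifiable and $\theta:=\Theta^2_*(|V|,\cdot)$, then \eqref{ms} holds with $E=\{\theta>0\}$. If moreover $\theta\ge\theta_0>0$ $|V|$-a.e., then
\begin{equation}\label{ms.bis}
|V|(\R^3)\le\frac{4}{m^2\theta_0}\,|\delta^FV|(\R^3)^2.
\end{equation}
\end{theorem}

The hypothesis $m>0$ holds as soon as $\|F-1\|_{C^0}+\|\nabla_{\Sph^2}F\|_{C^0}<1$, so this contains \cite[Theorem 1.3]{DP}. The bound \eqref{ms} is valid even with the convention $\infty\cdot0=0$.

Only a few lines of linear algebra have to be changed in order to reach arbitrary dimensions. We thus recover the following theorem of Firester and Tsiamis \cite[Theorem 1.1]{FT2}, with explicit constants. Here $\omega_k$ is the volume of the unit ball of $\R^k$.

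\begin{theorem}\label{main.gen}
Let $2\le k<n$ and $N:=\binom nk$, and let $F\in C^1(\gr)$ satisfy
\[
m:=\min_{\gr}\big(F-2\sqrt{k}\,N\,|dF|\big)>0.
\]
Let $V$ be a $k$-varifold in $\R^n$ whose mass and first variation are finite, with $|V|$ concentrated on a Borel set $E$. Then
\[
|V|(\R^n)\le\frac{N}{m\,\omega_k^{1/k}}\,\hau^k(E)^{1/k}\,|\delta^FV|(\R^n).
\]
\end{theorem}

\subsection{Small vector fields expanding a given set}
Both theorems come from the next statement, which involves neither varifolds nor integrands.

\begin{proposition}\label{field}
Let $K\subset\R^k$ be compact and let $r>0$ satisfy $\leb^k(K)<\omega_kr^k$. Then there is a smooth vector field $X:\R^k\to\R^k$, with $DX$ symmetric, such that
\[
|X|\le r\ \text{ and }\ 0\le DX\le I\quad\text{on }\R^k,\qquad \dive X\ge1\quad\text{on }K.
\]
\end{proposition}

Gradients of convex functions with values in a small ball are familiar from the proofs of isoperimetric inequalities by optimal transport or by the Alexandrov--Bakelman--Pucci (ABP) method \cite{Cabre,Castillon,Brendle}. The additional feature here is the \emph{upper} bound $DX\le I$. Because of it, a $C^1$-small change of the integrand changes the first variation along $X$ only by a small multiple of the mass, and such an error can be absorbed.

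\subsection{Comparison with earlier work}
The proof in \cite{DP} projects the varifold to a coordinate plane and applies a Kakeya-type inequality for pairs of planar vector fields. That inequality is obtained from a detailed study of integral curves and from Smirnov's decomposition of normal currents. The method was extended to surfaces of any codimension in \cite{FT1}.

A second approach uses the heat flow. In \cite{FT2}, the inequality is derived from the solution of the vanishing mass conjecture by Gennaioli and Rindler \cite{GR}. De Philippis, Gennaioli, Pigati, and Rindler \cite{DGPR} then gave a direct proof, through estimates on entropy and Fisher information and a rectifiability theorem for PDE-constrained measures. These two papers also treat integrands far from the area, namely all convex ones in codimension one and, in \cite{DGPR}, all those satisfying the condition (AC1). We do not recover these further results.

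All of these proofs estimate the matrix-valued measure appearing in the first variation. We construct a test field instead. Apart from the formula for the first variation, we need only Rademacher's theorem, elementary convexity, and textbook facts on Hausdorff measures.

Several ingredients are borrowed. The use of coordinate projections comes from \cite{DP}, and the determinant bound in Section~\ref{sec.gen} is the one used in \cite[Section 2.1]{FT2}. The construction in Section~\ref{sec.field} combines Moreau's proximal maps \cite{Moreau} with Perron's method and a volume comparison of ABP type. Lipschitz maps adapted to planar sets of small measure go back to Alberti, Cs\"ornyei, and Preiss \cite{ACP}, who built them from coverings by strips. Proximal maps of polyhedral convex functions adapted to a compact set appear in G\'asp\'ar's recent solution of Laczkovich's Lipschitz mapping problem \cite[Section 2]{Gaspar}. This seems to be the closest relative of Proposition~\ref{field}, which may well be deducible from it. We therefore claim no priority for the proposition, although we prove it from scratch. What we believe to be new is the resulting proof of the Michael--Simon inequality.

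\section{Preliminaries}

We identify a plane $S\in\gr$ with the orthogonal projection onto it. Matrices carry the Hilbert--Schmidt product, which also defines the norm $|dF|$. A $k$-varifold $V$ is a Radon measure on $\R^n\times\gr$, and $|V|$ is its marginal on $\R^n$. By \cite[Lemma A.2]{DDG}, the first variation along $X\in C^1_c(\R^n,\R^n)$ is
\[
\ang{\delta^FV,X}=\int\ang{B_F(S),DX(x)}\,dV(x,S),
\]
where, for a symmetric matrix $L$ (the only case in which we need the explicit form),
\begin{equation}\label{bf}
\ang{B_F(S),L}=F(S)\ang{S,L}+dF(S)\big[(I-S)LS+SL(I-S)\big].
\end{equation}
When $k=2$ and $n=3$, extend $F$ from $\Sph^2$ to a $1$-homogeneous function on $\R^3$. Then $B_F(\nu)=F(\nu)I-\nu\otimes\nabla F(\nu)$ and $\nabla F(\nu)=F(\nu)\nu+\nabla_{\Sph^2}F(\nu)$, so that \eqref{bf} becomes
\begin{equation}\label{bf.hyper}
\ang{B_F(\nu),L}=F(\nu)\big(\tr L-\ang{L\nu,\nu}\big)-\ang{L\nu,\nabla_{\Sph^2}F(\nu)}.
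\end{equation}

If $V$ has finite mass and first variation, and $X\in C^1(\R^n,\R^n)$ is bounded together with $DX$, then
\begin{equation}\label{test}
\int\ang{B_F(S),DX(x)}\,dV(x,S)\le\|X\|_{C^0}\,|\delta^FV|(\R^n).
\end{equation}
Indeed, take $\eta\in C^1_c(\R^n,[0,1])$ equal to $1$ near the origin, test with $\eta(x/\rho)X(x)$, and let $\rho\to\infty$ using dominated convergence.

Now let $B\subset\R^k$ be a closed ball. For a function $\psi:B\to\R$ and $y\in B$, the set of its subgradients at $y$ is
\[
\de\psi(y):=\{p\in\R^k\,:\,\psi(z)\ge\psi(y)+\ang{p,z-y}\text{ for all }z\in B\}.
\]
The next lemma is classical \cite{Moreau}; we include its proof.

\begin{lemma}\label{prox}
Let $\psi:B\to\R$ be convex and continuous. For each $x\in\R^k$ there is exactly one point $y=:X_\psi(x)\in B$ such that $x-y\in\de\psi(y)$. The map $X_\psi$ is $1$-Lipschitz and, almost everywhere, $DX_\psi$ is symmetric with $0\le DX_\psi\le I$.
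\end{lemma}

\begin{proof}
Let $y$ attain the maximum in
\[
u(x):=\max_{y\in B}\big[\ang{x,y}-\tfrac12|y|^2-\psi(y)\big].
\]
Comparing $y$ with $y+t(z-y)$, using the convexity of $\psi$, and letting $t\downarrow0$, we get $x-y\in\de\psi(y)$. If also $x'-y'\in\de\psi(y')$, the sum of the two subgradient inequalities reads
\[
|y-y'|^2\le\ang{x-x',y-y'}.
\]
This gives uniqueness and the Lipschitz bound. Finally, $u$ is a supremum of affine functions, and the continuous map $X_\psi$ selects a subgradient of $u$ at each point. Hence $X_\psi=\nabla u$ with $u$ convex, and the last assertion follows from Rademacher's theorem.
\end{proof}

\section{Construction of the vector field}\label{sec.field}

This section contains the proof of Proposition~\ref{field}. We may assume $K\neq\emptyset$. Let $B\subset\R^k$ be the closed ball of radius $r$ centered at the origin. Since $K$ is compact, we can fix $\delta>0$ such that $U:=\{x:\dist(x,K)<\delta\}$ satisfies
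\begin{equation}\label{volume}
\leb^k(\overline U)<\leb^k(B).
\end{equation}
Call a function $\psi:B\to[0,\infty)$ \emph{admissible} if
\[
\text{for every $y\in B$ with $\psi(y)>0$ there is $x\in\overline U$ such that $x-y\in\de\psi(y)$.}
\]
For instance, $\psi=0$ is admissible.

\medskip
\emph{Step 1. Admissible functions are uniformly bounded.}
Set $R:=r+\max_{x\in\overline U}|x|$. An admissible $\psi$ has, at each $y\in B$, a subgradient of length at most $R$ (if $\psi(y)=0$, take $p=0$). Hence $\psi$ is convex and $R$-Lipschitz. In the notation of Lemma~\ref{prox}, admissibility says that
\[
\{\psi>0\}\subseteq X_\psi(\overline U).
\]
A $1$-Lipschitz map does not increase $\leb^k$, so by \eqref{volume} this set is not all of $B$. Thus $\psi$ vanishes somewhere, and $\psi\le2rR$.

\medskip
\emph{Step 2. There is a largest admissible function.}
From now on, $\psi$ denotes the pointwise supremum of all admissible functions, which is finite by Step 1. Given $y$ with $\psi(y)>0$, choose admissible functions $\psi_j$ with $0<\psi_j(y)\to\psi(y)$. There are points $x_j\in\overline U$ such that
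\[
\psi(z)\ge\psi_j(z)\ge\psi_j(y)+\ang{x_j-y,z-y}\quad\text{for all }z\in B.
\]
Any limit point $x\in\overline U$ of $(x_j)$ satisfies $x-y\in\de\psi(y)$. Hence $\psi$ is admissible, and in particular convex and continuous.

\medskip
\emph{Step 3. We have $\dive X_\psi\ge1$ a.e.\ in $U$.}
Fix $x\in U$ and let
\[
y:=X_\psi(x),\qquad p:=x-y,\qquad\ell(z):=\psi(y)+\ang{p,z-y},
\]
so that $\ell\le\psi$ on $B$, with equality at $y$. We claim that equality holds at some other point as well.

Suppose not. Then the compact sets $\{\psi\le\ell+\varepsilon\}$ decrease to $\{y\}$ as $\varepsilon\downarrow0$. Since $y+p$ belongs to the open set $U$, for some $\varepsilon>0$ we have
\[
z+p\in U\quad\text{whenever }\psi(z)\le\ell(z)+\varepsilon.
\]
It follows that $\tilde\psi:=\max\{\psi,\ell+\varepsilon\}$ is admissible. Indeed, at a point $z$ where $\tilde\psi(z)=\psi(z)$ we have $\de\psi(z)\subseteq\de\tilde\psi(z)$, while at any other point we have $p\in\de\tilde\psi(z)$ and $z+p\in U$. But $\tilde\psi(y)>\psi(y)$, which contradicts the definition of $\psi$ and proves the claim.

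So $\psi(y+e)=\ell(y+e)$ for some $e\ne0$ with $y+e\in B$. By convexity, $\psi=\ell$ on the segment from $y$ to $y+e$, and hence $p\in\de\psi(y+te)$ for $t\in[0,1]$. By the definition of $X_\psi$, this means that
\[
X_\psi(x+te)=y+te\quad\text{for }t\in[0,1].
\]
If $X_\psi$ is differentiable at $x$, we get $DX_\psi(x)e=e$. Thus, a.e.\ in $U$, the positive semidefinite matrix $DX_\psi$ has $1$ as an eigenvalue, and its trace is at least $1$.

\medskip
\emph{Step 4. Smoothing.}
Let $X$ be the convolution of $X_\psi$ with a nonnegative mollifier supported in the open ball of radius $\delta$. The symmetry of the differential and the bounds $|X_\psi|\le r$ and $0\le DX_\psi\le I$ are preserved under averaging, and Step 3 gives $\dive X\ge1$ on $K$.\qed

\section{Proof of Michael--Simon for anisotropies close to the area}\label{sec.main}

We now prove Theorem~\ref{main}. For $i=1,2,3$, let $\pi_i$ be the orthogonal projection onto the coordinate plane $e_i^\perp$. Fix a compact set $K\subseteq E$ and a radius $r>0$ such that
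\begin{equation}\label{radius}
\omega_2r^2>\max_i\leb^2(\pi_i(K)).
\end{equation}
Let $X_i:e_i^\perp\to e_i^\perp$ be the field given by Proposition~\ref{field} for the set $\pi_i(K)$, and define
\[
X:=\sum_{i=1}^3X_i\circ\pi_i,\qquad L_i:=D(X_i\circ\pi_i),\qquad L:=DX=\sum_{i=1}^3L_i.
\]
Then $|X|\le3r$. The $3\times3$ matrices $L_i$ are symmetric, with $0\le L_i\le\pi_i$ everywhere and $\tr L_i\ge1$ on $K$.

Let us estimate the two terms of \eqref{bf.hyper}, for an arbitrary $\nu\in\Sph^2$. We have
\[
\ang{L_i\nu,\nu}=\ang{L_i\pi_i\nu,\pi_i\nu}\le|\pi_i\nu|^2\tr L_i=(1-\nu_i^2)\tr L_i,
\]
and therefore
\[
\tr L-\ang{L\nu,\nu}\ge\sum_{i=1}^3\nu_i^2\tr L_i\ge\mathbf{1}_K.
\]
Moreover, $0\le L\le\pi_1+\pi_2+\pi_3=2I$, so $L-I$ has operator norm at most $1$. Since $\tau:=\nabla_{\Sph^2}F(\nu)$ is orthogonal to $\nu$, we get
\[
|\ang{L\nu,\tau}|=|\ang{(L-I)\nu,\tau}|\le|\tau|.
\]
Altogether,
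\[
\ang{B_F(\nu),DX(x)}\ge\mathbf{1}_K(x)F(\nu)-|\nabla_{\Sph^2}F(\nu)|\quad\text{for all }(x,\nu)\in\R^3\times\Sph^2.
\]
Integrating against $V$ and using \eqref{test}, we obtain
\begin{equation}\label{final}
m|V|(K)-\|\nabla_{\Sph^2}F\|_{C^0}\,|V|(\R^3\setminus K)\le3r\,|\delta^FV|(\R^3).
\end{equation}

The maximum in \eqref{radius} is finite and does not exceed $\hau^2(E)$. Letting $r$ decrease to its infimum, and noting that $3/\sqrt{\omega_2}<2$, we can replace the right-hand side of \eqref{final} by $2\hau^2(E)^{1/2}|\delta^FV|(\R^3)$, and by $0$ if $\delta^FV=0$. By inner regularity, we can choose $K\subseteq E$ with $|V|(\R^3\setminus K)$ as small as we wish. This proves \eqref{ms}.

If $V$ is rectifiable, then $\theta>0$ holds $|V|$-a.e., so $E=\{\theta>0\}$ is allowed. If $\theta\ge\theta_0$ $|V|$-a.e., we take $E=\{\theta\ge\theta_0\}$ instead. The standard density estimate $\theta_0\hau^2(E)\le|V|(\R^3)$ (see \cite[Theorem 2.56]{AFP}) then turns \eqref{ms} into \eqref{ms.bis}.\qed

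\section{Proof of Theorem~\ref{main.gen}}\label{sec.gen}

We repeat the construction with the projections $\pi_J$ onto the $N$ coordinate $k$-planes, indexed by the subsets $J\subset\{1,\dots,n\}$ with $k$ elements. Given a compact set $K\subseteq E$ and $r>0$ with $\omega_kr^k>\max_J\leb^k(\pi_J(K))$, we obtain a field $X$ with $|X|\le Nr$ and $L:=DX=\sum_JL_J$. Each $L_J$ is symmetric, with $0\le L_J\le\pi_J$ everywhere and $\tr L_J\ge1$ on $K$.

For $S\in\gr$, let $S_J$ be the principal submatrix with indices in $J$. Its eigenvalues lie in $[0,1]$, so each of them is at least $\det S_J$. Also, $\sum_J\det S_J$ is the $k$-th elementary symmetric function of the eigenvalues of $S$, which equals $1$. Hence
\[
\ang{S,L}\ge\sum_J\det S_J\,\tr L_J\ge\mathbf{1}_K.
\]
Since $0\le L\le NI$ and $|S|=\sqrt k$, the matrix $(I-S)LS$ and its transpose both have norm at most $\sqrt k\,N$. Thus \eqref{bf} gives
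\[
\ang{B_F(S),DX(x)}\ge\mathbf{1}_K(x)F(S)-2\sqrt k\,N\,|dF(S)|,
\]
and \eqref{test} yields
\[
m|V|(K)-2\sqrt k\,N\,\|dF\|_{C^0}\,|V|(\R^n\setminus K)\le Nr\,|\delta^FV|(\R^n).
\]
As before, we let $r$ decrease to its infimum, which is at most $(\hau^k(E)/\omega_k)^{1/k}$, and then we let $|V|(\R^n\setminus K)\to0$.\qed

\end{document}
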